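\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hol}{\mathrm{hol}}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Res}{Res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Modular regulators via the Parseval formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Brunault's formula for the regulator of the
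Beilinson--Deninger--Scholl elements. Parseval's formula turns both sides into
the same contour integrals of products of four Hurwitz zeta functions.
\end{abstract}

\maketitle

\section{Introduction}

Fix a level $N\geq 3$, and write $E^n$ for the $n$-fold fibre product of the
universal elliptic curve over $Y(N)$. Beilinson's Eisenstein symbol \cite{Bei}
attaches a motivic cohomology class $\Eis^n(u)$ on $E^n$ to each
$u\in(\Z/N\Z)^2$, where $u$ must be non-zero when $n=0$. For $k=k_1+k_2$, the two
projections $p_i\colon E^k\to E^{k_i}$ give rise to the classes
\[
\Eis^{k_1,k_2}(u_1,u_2)=p_1^*\Eis^{k_1}(u_1)\cup p_2^*\Eis^{k_2}(u_2)
\in H^{k+2}_{\mathcal M}(E^k,\Q(k+2)).
\]
Beilinson, Deninger--Scholl \cite{DS} and Gealy \cite{Gea} related the regulators
of such classes to $L$-values through Rankin--Selberg integrals. Brunault
\cite{Bru17} found an explicit formula of a different kind. He represents the
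regulator by a differential form $\Eis^{k_1,k_2}_\D(u_1,u_2)$, and evaluates at
$s=0$ the analytic continuation of
\[
I(s)=\int_{X^k\{0,\infty\}}\Im(\tau)^s\,\Eis^{k_1,k_2}_\D(u_1,u_2).
\]
The form and the Shokurov cycle $X^k\{0,\infty\}$ are described in
Section~\ref{sec eis}.

The answer involves the Eisenstein series
\[
G^{(\ell)}_{a,b}(\tau)=a_0(G^{(\ell)}_{a,b})
+\sum_{\substack{m,n\geq1\\ (m,n)\equiv(a,b)\ (N)}}m^{\ell-1}q^{mn}
+(-1)^\ell\sum_{\substack{m,n\geq1\\ (m,n)\equiv-(a,b)\ (N)}}m^{\ell-1}q^{mn},
\]
where $\ell\geq1$, $a,b\in\Z/N\Z$ and $q=e^{2\pi i\tau}$. In terms of the Bernoulli
polynomials $B_\ell$ and the fractional part $\{\cdot\}$, the constant term is
\[
a_0(G^{(\ell)}_{a,b})=
\begin{cases}
-N^{\ell-1}B_\ell(\{a/N\})/\ell&\text{if $b=0$ and $(\ell,a)\neq(1,0)$,}\\
-B_1(\{b/N\})&\text{if $b\neq0$ and $(\ell,a)=(1,0)$,}\\
0&\text{otherwise.}
\end{cases}
\]
These series have level $N^2$, so for $F=\sum_{n\geq0}a_n(F)q^n$ we use the
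normalisation
\[
\Lambda(F,s)=N^s(2\pi)^{-s}\Gamma(s)\sum_{n\geq1}a_n(F)n^{-s}.
\]

\begin{thm}\label{main}
Let $k_1,k_2\geq0$ and $k=k_1+k_2$. For $i=1,2$, let
$u_i=(a_i,b_i)\in(\Z/N\Z)^2$, with $u_i\neq0$ if $k_i=0$. Put
\[
F=G^{(k_2+1)}_{b_2,a_1}G^{(k_1+1)}_{b_1,-a_2}
-G^{(k_2+1)}_{b_2,-a_1}G^{(k_1+1)}_{b_1,a_2}.
\]
The integral $I(s)$ converges for $\Re(s)\ll0$. Both $I(s)$ and $\Lambda(F,s)$
extend meromorphically to $\CC$ with no pole at $s=0$, and
\[
I(0)=\frac{(k_1+2)(k_2+2)}{2N^{k+2}}\,(2\pi)^{k+1}\,i^{k_1-k_2+1}\,\Lambda(F,0).
\]
\end{thm}

\begin{remark}
This contains \cite[Th\'eor\`eme 1.1]{Bru17}. The regularised integral of that
theorem is $I(0)$ by definition. Its regularised value
$\Lambda^*(F,0)=\lim_{s\to0}(\Lambda(F,s)+a_0(F)/s)$ equals $\Lambda(F,0)$, as we
shall see that $a_0(F)=0$. Brunault also assumes that $b_i\neq0$ when $k_i=1$,
which excludes quasimodular factors from $F$. We do not need this assumption.
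\end{remark}

The proof in \cite{Bru17}, like those given for $k=0$ in \cite{Zud,Bru16}, rests on
the change of variables of Rogers and Zudilin \cite{RZ}. So do the later regulator
computations of Wang \cite{Wan} and of Brunault and Zudilin \cite{BZ}. That change
of variables applies to $q$-series deprived of their constant terms. In
\cite{Bru17}, removing and restoring these terms creates five extra contributions,
which are evaluated separately and then shown to cancel, case by case. The
computation also requires the Fourier expansions of real-analytic Eisenstein series
and the Atkin--Lehner transforms of the $G^{(\ell)}_{a,b}$.

We avoid these steps by two observations. First, the real-analytic Eisenstein series
telescope on the Shokurov cycle, so that a single Poisson summation gives the
integrand. Second, Parseval's formula has a version which keeps the constant terms.
It computes the regularised integral of a product from the product of the two
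Mellin transforms. The theorem then comes down to the identity
$\Gamma(w)\Gamma(-w)=-\pi/(w\sin\pi w)$. There are no extra contributions to
evaluate, and no transformation law of modular forms is used.

The regrouping of four zeta factors in our last step is the Mellin transform
counterpart of the Rogers--Zudilin substitution, and we claim no novelty for that
principle. In particular, Diamantis, Neururer and Str\"omberg \cite{DNS} have already
interpreted the method as a correspondence of modular forms relating their
$L$-functions. Mellin transforms of functions that do not decay, and the use of
Parseval's formula with shifted contours, are also classical \cite{Zag,BH}.

Section~\ref{sec hurwitz} lists the textbook facts that we need about the Hurwitz
zeta function. We restrict the Eisenstein symbol to the cycle in
Section~\ref{sec eis}, and prove the Parseval formula in
Section~\ref{sec parseval}. The relevant Mellin transforms are found in
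Section~\ref{sec mellin}, and Theorem~\ref{main} is deduced in
Section~\ref{sec reg}.

\section{The Hurwitz zeta function}\label{sec hurwitz}

We write $e(x)=e^{2\pi ix}$ and $\gamma(s)=(2\pi)^{-s}\Gamma(s)$. For $x\in\R/\Z$
and $\Re(s)>1$, let
\[
\zeta(x,s)=\sum_{\substack{\nu\in x+\Z\\ \nu>0}}\nu^{-s},\qquad
C(x,s)=\sum_{d\geq1}\frac{\cos2\pi dx}{d^s},\qquad
S(x,s)=\sum_{d\geq1}\frac{\sin2\pi dx}{d^s}.
\]
If $x\neq0$, the series $C(x,s)$ converges to a holomorphic function on
$\Re(s)>0$.

The following facts can be found in \cite[Chap.~12]{Apo}. The function
$\zeta(x,s)-1/(s-1)$ is entire, with polynomial growth in vertical strips. For an
integer $m\geq0$ we have $\zeta(x,-m)=-B_{m+1}(\tilde x)/(m+1)$, where
$\tilde x\in(0,1]$ represents $x$. Finally, Hurwitz's formula states that
\[
\zeta(x,1-s)=2\gamma(s)\bigl(\cos(\pi s/2)\,C(x,s)+\sin(\pi s/2)\,S(x,s)\bigr).
\]

We shall work with the combinations
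\[
Z_n(x,s)=\zeta(x,s)+(-1)^n\zeta(-x,s),
\]
which depend only on the parity of $n$. The function $Z_1(x,s)$ is entire. The only
pole of $Z_0(x,s)$ is at $s=1$, and it is simple with residue $2$. Hurwitz's formula
becomes
\begin{equation}\label{hurwitz}
\begin{aligned}
Z_0(x,1-s)&=4\gamma(s)\cos(\pi s/2)\,C(x,s),\\
Z_1(x,1-s)&=4\gamma(s)\sin(\pi s/2)\,S(x,s).
\end{aligned}
\end{equation}
From $B_{m+1}(1-X)=(-1)^{m+1}B_{m+1}(X)$ we get, for $m\geq0$,
\begin{equation}\label{values}
\begin{aligned}
Z_m(x,-m)&=0,&\qquad Z_{m+1}(x,-m)&=-\frac{2B_{m+1}(\{x\})}{m+1}
\qquad\text{if }(m,x)\neq(0,0),\\
Z_0(0,0)&=-1,& Z_1(0,0)&=0.
\end{aligned}
\end{equation}

\section{The Eisenstein symbol on a Shokurov cycle}\label{sec eis}

We first define the integral $I(s)$, with the conventions of \cite{Bru17}. Let $\h$
be the upper half-plane. The manifold $E^n(\CC)$ is the quotient of
$\h\times\CC^n\times\GL_2(\Z/N\Z)$ by $\Z^{2n}\rtimes\SL_2(\Z)$. Let
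$\sigma=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The cycle
$X^n\{0,\infty\}$ is parametrised by
\[
\iota\colon(0,\infty)\times[0,1]^n\to E^n(\CC),\qquad
(t,x)\mapsto(\tau;\tau x_1,\dots,\tau x_n;\sigma)\quad\text{with }\tau=i/t.
\]
It is oriented by $\dd y\wedge\dd x$, where $y=\Im(\tau)=1/t$ and
$\dd x=\dd x_1\wedge\dots\wedge\dd x_n$.

Let $u=(a,b)\in(\Z/N\Z)^2$ with $(n,a,b)\neq(0,0,0)$. Throughout, we write
$\alpha=a/N$ and $\beta=b/N$, viewed in $\R/\Z$. The regulator of $\Eis^n(u)$ is
described by a pair of forms \cite{Bei,Den}, which on
$\h\times\CC^n\times\{\sigma\}$ are
\begin{align*}
\Eis^n_\D(u)&\equiv-\frac{n!\,(n+2)}{2\pi N}\,\Im(\tau)\sum_{j=0}^n\
\sideset{}{'}\sum_{c,d\in\Z}
\frac{e(\alpha d-\beta c)\,\psi_{j,n-j}}{(c\tau+d)^{j+1}(c\bar\tau+d)^{n+1-j}}
\pmod{\dd\tau,\dd\bar\tau},\\
\Eis^n_\hol(u)&=-\frac{(n+2)!}{2\pi iN}\sideset{}{'}\sum_{c,d\in\Z}
\frac{e(\alpha d-\beta c)}{(c\tau+d)^{n+2}}\,
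\dd\tau\wedge\dd z_1\wedge\dots\wedge\dd z_n.
\end{align*}
The prime excludes $(c,d)=(0,0)$. The form $\psi_{j,n-j}$ is the average of the forms
obtained from $\dd z_1\wedge\dots\wedge\dd z_n$ by conjugating $n-j$ of the factors.
For $n=0$ the series are summed in Kronecker's sense: one inserts the factor
$|c\tau+d|^{-\delta}$ and lets $\delta\to0^+$. With
$\pi_m(\eta)=\frac12(\eta+(-1)^m\bar\eta)$, the form to be integrated is
\begin{equation}\label{cup}
\begin{split}
\Eis^{k_1,k_2}_\D(u_1,u_2)={}&p_1^*\Eis^{k_1}_\D(u_1)\wedge
\pi_{k_2+1}\bigl(p_2^*\Eis^{k_2}_\hol(u_2)\bigr)\\
&+(-1)^{k_1+1}\pi_{k_1+1}\bigl(p_1^*\Eis^{k_1}_\hol(u_1)\bigr)\wedge
p_2^*\Eis^{k_2}_\D(u_2).
\end{split}
\end{equation}

For $m\geq0$ and $t>0$, put
$\theta_m(t)=\sum_{\nu\in\beta+\Z}\nu^me^{-2\pi|\nu|t}$, where $0^0=1$. We attach to
$(n,a,b)$ the two functions
\begin{align*}
P(t)&=-\pi Z_n(\beta,-n-1)\,t+\sum_{d\geq1}\frac{\cos2\pi d\alpha}{d}\,\theta_n(dt),\\
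Q(t)&=2\pi t\sum_{d\geq1}\sin(2\pi d\alpha)\,\theta_{n+1}(dt).
\end{align*}
The term $\nu=0$ contributes only to $P$, and only if $(n,b)=(0,0)$. In that case
$a\neq0$, and its contribution is the convergent series $C(\alpha,1)$.

\begin{pro}\label{restriction}
Let $\kappa_n=-(n+2)(-2\pi i)^n/N$. Then
\[
\iota^*\Eis^n_\D(u)\equiv\kappa_nP(t)\,\dd x\pmod{\dd t},\qquad
\iota^*\pi_{n+1}\bigl(\Eis^n_\hol(u)\bigr)
=i\kappa_nQ(t)\,\frac{\dd t}{t}\wedge\dd x.
\]
\end{pro}

\begin{proof}
Change $d$ into $-d$, and put $\omega=c+idt$ and $\chi=e(-\beta c-\alpha d)$. We have
$c\tau-d=\tau\omega$ and $\dd\tau/\tau^2=i\,\dd t$. Moreover
$\iota^*\psi_{j,n-j}\equiv\tau^j\bar\tau^{n-j}\dd x$ modulo $\dd t$. Hence
\begin{align}
\iota^*\Eis^n_\D(u)&\equiv-\frac{n!\,(n+2)}{2\pi N}\sideset{}{'}\sum_{c,d}\chi\cdot
\Bigl(t\sum_{j=0}^n\omega^{-j-1}\bar\omega^{j-n-1}\Bigr)\dd x,\label{pull1}\\
\iota^*\pi_{n+1}\bigl(\Eis^n_\hol(u)\bigr)&=-\frac{(n+2)!}{4\pi N}
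\sideset{}{'}\sum_{c,d}\chi\cdot(\omega^{-n-2}-\bar\omega^{-n-2})\,
\dd t\wedge\dd x.\label{pull2}
\end{align}
To obtain \eqref{pull2}, we replaced $(c,d)$ by $(-c,-d)$ in the conjugate series.

We may sum over $c$ first. For $n\geq1$ this follows from absolute convergence. For
$n=0$, the character $\chi$ is non-trivial, so it sums to zero on each $N\times N$
block of indices. A block at distance $r$ from the origin therefore contributes
$O(r^{-3})$, uniformly in the parameter $\delta\in[0,1]$. We can thus set
$\delta=0$ and add up the blocks row by row.

For $d\geq1$ we have
\[
\int_\R\nu^me^{-2\pi|\nu|dt}e(c\nu)\,\dd\nu
=\frac{m!}{(-2\pi i)^{m+1}}(\omega^{-m-1}-\bar\omega^{-m-1}),
\]
which is $O(c^{-2})$. Poisson summation gives
\begin{equation}\label{poisson}
\sum_{c\in\Z}e(-\beta c)(\omega^{-m-1}-\bar\omega^{-m-1})
=\frac{(-2\pi i)^{m+1}}{m!}\,\theta_m(dt).
\end{equation}
The left side is an odd function of $d$. So in the sum \eqref{pull2} the row $d=0$
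vanishes, and the rows $d$ and $-d$ add up to
\[
-2i\sin(2\pi d\alpha)\,\frac{(-2\pi i)^{n+2}}{(n+1)!}\,\theta_{n+1}(dt).
\]
This proves the second formula.

The bracket in \eqref{pull1} is a geometric sum. For $d\neq0$ it equals
$\frac{i}{2d}(\omega^{-n-1}-\bar\omega^{-n-1})$, so by \eqref{poisson} the rows $d$
and $-d$ add up to
\[
\frac{2\pi(-2\pi i)^n}{n!}\cdot\frac{\cos2\pi d\alpha}{d}\,\theta_n(dt).
\]
For $d=0$ it equals $(n+1)tc^{-n-2}$. By the Fourier series
$\sum_{c\neq0}e(-\beta c)c^{-m}=-(-2\pi i)^mB_m(\{\beta\})/m!$, valid for $m\geq2$,
and by \eqref{values}, this row contributes
\[
\frac{2\pi(-2\pi i)^n}{n!}\cdot\bigl(-\pi Z_n(\beta,-n-1)\,t\bigr).
\]
This proves the first formula.
\end{proof}

\section{The Parseval formula}\label{sec parseval}

Call a continuous function $f\colon(0,\infty)\to\CC$ \emph{admissible} if there are
Laurent polynomials $f_0$ and $f_\infty$ such that, for every $A>0$,
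\[
f-f_0=O(t^A)\quad(t\to0),\qquad f-f_\infty=O(t^{-A})\quad(t\to\infty).
\]
(A similar notion is used in \cite{BZ}.) Admissible functions form an algebra.
Writing $f_0-f_\infty=\sum_mr_m(f)\,t^{-m}$, we define the Mellin transform of $f$ as
the meromorphic function
\[
\M f(s)=\int_0^1(f-f_0)\,t^s\frac{\dd t}t+\int_1^\infty(f-f_\infty)\,t^s\frac{\dd t}t
+\sum_m\frac{r_m(f)}{s-m}.
\]
It equals $\int_0^\infty(f-f_\infty)t^{s-1}\dd t$ for $\Re(s)\gg0$, and
$\int_0^\infty(f-f_0)t^{s-1}\dd t$ for $\Re(s)\ll0$. In particular $\M$ kills Laurent
polynomials, and $\M(t^mf)(s)=\M f(s+m)$ for $m\in\Z$. We denote by $\int_{(R)}$ the
upward integral along the line $\Re(w)=R$.

\begin{lem}\label{criterion}
Let $f$ be continuous on $(0,\infty)$ and bounded by a power of $t$ near $0$. Let
$f_\infty$ be a Laurent polynomial such that $f-f_\infty$ decays rapidly at
$\infty$. Suppose that $\varphi(w)=\int_0^\infty(f-f_\infty)t^{w-1}\dd t$ extends
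meromorphically to $\CC$, decays rapidly in vertical strips, and has finitely many
poles, all simple and at integers. Then $f$ is admissible, $\M f=\varphi$, and
\begin{equation}\label{f0}
f_0=f_\infty+\sum_m\bigl(\Res_{w=m}\varphi\bigr)\,t^{-m}.
\end{equation}
\end{lem}

\begin{proof}
For large $R$, Mellin inversion gives
$f-f_\infty=\frac1{2\pi i}\int_{(R)}\varphi(w)t^{-w}\dd w$. Move the line to
$\Re(w)=-A$ with $A$ large. This produces the residues in \eqref{f0} and a remainder
$O(t^A)$.
\end{proof}

The function $\M f$ determines $f_0-f_\infty$, but does not tell us at which end
each monomial occurs. The next definition records this information.

\begin{definition}
Let $\varepsilon=\pm\frac12$. An admissible function $f$ has \emph{type
$\varepsilon$} if $\M f$ decays rapidly in vertical strips, $f_0$ involves only
monomials $t^{-m}$ with $m>\varepsilon$, and $f_\infty$ involves only monomials
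$t^{-m}$ with $m<\varepsilon$.
\end{definition}

For both types we have $f_0\in\CC[t^{-1}]$ and $f_\infty\in\CC[t]$. Type $\frac12$
forbids a constant term in $f_0$, and type $-\frac12$ forbids one in $f_\infty$.

\begin{pro}\label{parseval}
Let $f$ have type $\varepsilon$ and let $h$ have type $-\varepsilon$. Then $\M(fh)$
is holomorphic at $0$, and for all large $R$,
\[
\M(fh)(0)=\frac1{2\pi i}\Bigl(\int_{(R)}-\int_{(\varepsilon)}+\int_{(-R)}\Bigr)
\M f(w)\,\M h(-w)\,\dd w.
\]
\end{pro}

\begin{proof}
Let $0<|s|<\frac14$ and $\Phi_s(w)=\M f(w)\,\M h(s-w)$. We evaluate at $s$ the Mellin
transform of each term in
\[
fh=(f-f_\infty)(h-h_0)+(f_\infty h+fh_0)-f_\infty h_0.
\]
The last term gives $0$. The first term decays rapidly at both ends. Inserting
$f-f_\infty=\frac1{2\pi i}\int_{(R)}\M f(w)t^{-w}\dd w$ and applying Fubini's
theorem, we see that it gives $\frac1{2\pi i}\int_{(R)}\Phi_s(w)\,\dd w$.

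By assumption, $f_\infty=-\sum_{m<\varepsilon}r_m(f)t^{-m}$ and
$h_0=\sum_{m>-\varepsilon}r_m(h)t^{-m}$. So the middle term gives
\[
-\sum_{m<\varepsilon}r_m(f)\,\M h(s-m)+\sum_{m>-\varepsilon}r_m(h)\,\M f(s-m).
\]
This is minus the sum of the residues of $\Phi_s$ in the half-plane
$\Re(w)<\varepsilon$, the poles $w=m$ and $w=s-m'$ being distinct as $s\notin\Z$.
The residue theorem now yields
\[
\M(fh)(s)=\frac1{2\pi i}\Bigl(\int_{(R)}-\int_{(\varepsilon)}+\int_{(-R)}\Bigr)
\Phi_s(w)\,\dd w.
\]
The three integrals are holomorphic on the whole disc $|s|<\frac14$, and the result
follows.
\end{proof}

\section{Four Mellin transforms}\label{sec mellin}

Besides $P$ and $Q$, we attach to a triple $(n,a,b)$ the functions
\[
g^\pm(t)=N^{-n}\bigl(G^{(n+1)}_{b,a}\pm G^{(n+1)}_{b,-a}\bigr)(it/N^2).
\]
The triple $(0,0,0)$ is allowed for $g^\pm$, but remains excluded for $P$ and $Q$.

\begin{pro}\label{mellin}
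The functions $P$, $Q$, $g^+$, $g^-$ are admissible. Their Mellin transforms decay
rapidly in vertical strips, and are given by
\begin{align*}
\M P(w)&=-\frac{\pi}{2w\sin(\pi w/2)}\,Z_0(\alpha,-w)\,Z_n(\beta,w-n),\\
\M Q(w)&=\frac{\pi}{2\cos(\pi w/2)}\,Z_1(\alpha,-w)\,Z_{n+1}(\beta,w-n),\\
\M g^+(w)&=\gamma(w)\,Z_0(\alpha,w)\,Z_{n+1}(\beta,w-n),\\
\M g^-(w)&=\gamma(w)\,Z_1(\alpha,w)\,Z_n(\beta,w-n).
\end{align*}
They are holomorphic on $\Re(w)<0$, except that $\M P$ may have a pole at $w=-1$.
\end{pro}

\begin{proof}
Each function is a polynomial in $t$ plus a double series of decaying exponentials.
This series decays rapidly at $\infty$ and is bounded by a power of $t$ near $0$. For
$\Re(w)\gg0$ we integrate it termwise, using
$\int_0^\infty e^{-2\pi\lambda t}t^{w-1}\dd t=\gamma(w)\lambda^{-w}$. For $P$ and $Q$
we get respectively
\begin{equation}\label{raw}
\gamma(w)\,C(\alpha,w+1)\,Z_n(\beta,w-n)\quad\text{and}\quad
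2\pi\gamma(w+1)\,S(\alpha,w+1)\,Z_{n+1}(\beta,w-n).
\end{equation}
By \eqref{hurwitz} at $s=w+1$, these are the first two stated expressions. For
$N^{-n}G^{(n+1)}_{b,a}(it/N^2)$ we get
\[
\gamma(w)\bigl(\zeta(\alpha,w)\zeta(\beta,w-n)
+(-1)^{n+1}\zeta(-\alpha,w)\zeta(-\beta,w-n)\bigr),
\]
which gives the last two.

It remains to check the hypotheses of Lemma~\ref{criterion}. In vertical strips, the
trigonometric and gamma factors decay exponentially and the zeta factors grow
polynomially. To locate the poles, note that $Z_j(x,\cdot)$ is regular at every
integer congruent to $j$ modulo $2$. By \eqref{values}, it vanishes there if this
integer is negative.

At a non-zero even integer $w$ for $P$, and at an odd integer $w$ for $Q$, the
argument of each zeta factor has the parity of its index, and at least one argument
is negative. At a negative integer $w$ for $g^\pm$, both arguments are negative, and
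one has the parity of its index. Hence all non-zero poles of the trigonometric and
gamma factors are cancelled.

The remaining non-zero poles come from the zeta factors. They can lie only at
$w=n+1$, at $w=-1$ for $P$, and at $w=1$ for $g^+$. They are simple, because the last
factor for $g^+$ is entire when $n=0$. At $w=0$ all four expressions have at most a
simple pole. For $P$ this holds because $Z_0(\alpha,0)Z_n(\beta,-n)=0$ when
$(n,a,b)\neq(0,0,0)$.
\end{proof}

\begin{lem}\label{types}
\leavevmode
\begin{enumerate}
\item The function $Q$ has both types, and $Q_\infty=0$.
\item The function $P$ has type $\frac12$ if $a\neq0$, and type $-\frac12$ if $a=0$.
\item The functions $g^\pm$ have type $\frac12$. Moreover, $g^+$ has type $-\frac12$
if $a\neq0$, and $g^-$ has type $-\frac12$ if $(n,b)\neq(0,0)$.
\end{enumerate}
\end{lem}

\begin{proof}
In each case we read off the expansion at $0$ from \eqref{f0}.

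(1) We have $Q_\infty=0$ by definition of $Q$, and $\M Q$ has no pole in
$\Re(w)\leq0$.

(2) The residue of $\M P$ at $w=-1$ is $\pi Z_n(\beta,-n-1)$. It cancels the
coefficient of $t$ in $P_\infty$, so $P_0\in\CC[t^{-1}]$. If $a=0$, then
$(n,b)\neq(0,0)$ and $P_\infty$ has no constant term. If $a\neq0$, the constant term
of $P_\infty$ is $-Z_n(\beta,-n)C(\alpha,1)$ by \eqref{values}. By \eqref{raw} it is
cancelled by the residue of $\M P$ at $w=0$, so $P_0$ has no constant term.

(3) By \eqref{values}, the definition of the constant term of $G^{(n+1)}_{b,a}$ can
be rewritten as
\[
N^{-n}a_0(G^{(n+1)}_{b,a})
=-\tfrac12Z_0(\alpha,0)Z_{n+1}(\beta,-n)-\tfrac12Z_1(\alpha,0)Z_n(\beta,-n).
\]
The first term is even in $\alpha$ and the second is odd, so
\[
g^+_\infty=-Z_0(\alpha,0)Z_{n+1}(\beta,-n),\qquad
g^-_\infty=-Z_1(\alpha,0)Z_n(\beta,-n).
\]
These constants are cancelled by the residues of $\M g^\pm$ at $w=0$. Hence
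$g^\pm_0\in t^{-1}\CC[t^{-1}]$. Finally, \eqref{values} shows that $g^+_\infty=0$ if
$a\neq0$, and that $g^-_\infty=0$ if $(n,b)\neq(0,0)$.
\end{proof}

\section{Computation of the regulator}\label{sec reg}

We return to the setting of Theorem~\ref{main}, and put $\alpha_i=a_i/N$ and
$\beta_i=b_i/N$. Let $P_i$ and $Q_i$ be attached to $(k_i,a_i,b_i)$. Let $g_1^\pm$ be
attached to $(k_1,a_2,b_1)$, and $g_2^\pm$ to $(k_2,a_1,b_2)$. Note the exchange of
$a_1$ and $a_2$.

\begin{pro}\label{exchange}
The functions $\M(P_1Q_2)$ and $\M(g_1^-g_2^+)$ are holomorphic at $0$, and
\[
\M(P_1Q_2)(0)=\frac\pi2\,\M(g_1^-g_2^+)(0).
\]
Moreover $(g_1^-g_2^+)_\infty=0$. The same holds with the indices $1$ and $2$
interchanged.
\end{pro}

\begin{proof}
Take $\varepsilon=\frac12$ if $a_1\neq0$, and $\varepsilon=-\frac12$ if $a_1=0$. In
the second case $(k_1,b_1)\neq(0,0)$ by hypothesis. By Lemma~\ref{types}, the
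functions $P_1$ and $g_1^-$ have type $\varepsilon$, while $Q_2$ and $g_2^+$ have type
$-\varepsilon$. In particular one of the constants $(g_1^-)_\infty$ and
$(g_2^+)_\infty$ is zero.

By Proposition~\ref{mellin} and the identity
$\gamma(w)\gamma(-w)=-\pi/(w\sin\pi w)$, we have
\begin{align*}
&\M P_1(w)\,\M Q_2(-w)\\
&\qquad=-\frac{\pi^2}{2w\sin\pi w}\,Z_0(\alpha_1,-w)\,Z_{k_1}(\beta_1,w-k_1)\,
Z_1(\alpha_2,w)\,Z_{k_2+1}(\beta_2,-w-k_2)\\
&\qquad=\frac\pi2\,\M g_1^-(w)\,\M g_2^+(-w).
\end{align*}
Now apply Proposition~\ref{parseval} to the pairs $(P_1,Q_2)$ and $(g_1^-,g_2^+)$,
with the same $\varepsilon$ and $R$. The last assertion follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Insert Proposition~\ref{restriction} into \eqref{cup}. In each product one factor is
a multiple of $\dd t$, so the other matters only modulo $\dd t$. We obtain
\[
\iota^*\Eis^{k_1,k_2}_\D(u_1,u_2)=K\,(P_1Q_2-P_2Q_1)\,\frac{\dd t}t\wedge\dd x,
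\]
where
\[
K=(-1)^{k_1}i\,\kappa_{k_1}\kappa_{k_2}
=\frac{(k_1+2)(k_2+2)}{N^2}\,(2\pi)^k\,i^{k_1-k_2+1}.
\]
The function $P_1Q_2-P_2Q_1$ is admissible and decays rapidly at $\infty$. Since
$y=1/t$ and $\dd t/t=-\dd y/y$, the integral $I(s)$ converges for $\Re(s)\ll0$, and
\[
I(s)=-K\,\M(P_1Q_2-P_2Q_1)(-s).
\]
On the other hand, expanding the products gives
$g_1^-g_2^+-g_2^-g_1^+=-2N^{-k}F(it/N^2)$. Hence
\[
\M(g_1^-g_2^+-g_2^-g_1^+)(s)=-2N^{s-k}\Lambda(F,s).
\]
These two identities continue $I(s)$ and $\Lambda(F,s)$ meromorphically to $\CC$. By
Proposition~\ref{exchange}, both functions are holomorphic at $0$, we have
$a_0(F)=0$, and
\[
I(0)=\frac{\pi K}{N^k}\,\Lambda(F,0)
=\frac{(k_1+2)(k_2+2)}{2N^{k+2}}\,(2\pi)^{k+1}\,i^{k_1-k_2+1}\,\Lambda(F,0).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Apo} T.~M. Apostol, \emph{Introduction to analytic number theory},
Springer, 1976.

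\bibitem{Bei} A.~A. Beilinson, \emph{Higher regulators of modular curves},
Contemp. Math. \textbf{55} (1986), 1--34.

\bibitem{BH} N. Bleistein and R.~A. Handelsman, \emph{Asymptotic expansions of
integrals}, Dover, 1986.

\bibitem{Bru16} F. Brunault, \emph{Regulators of Siegel units and applications},
J. Number Theory \textbf{163} (2016), 542--569.

\bibitem{Bru17} F. Brunault, \emph{R\'egulateurs modulaires explicites via la
m\'ethode de Rogers--Zudilin}, Compos. Math. \textbf{153} (2017), 1119--1152;
arXiv:1602.03025.

\bibitem{BZ} F. Brunault and W. Zudilin, \emph{Modular regulators and multiple
Eisenstein values}, arXiv:2303.15554.

\bibitem{Den} C. Deninger, \emph{Extensions of motives associated to symmetric powers
of elliptic curves and to Hecke characters of imaginary quadratic fields}, in
Arithmetic geometry (Cortona, 1994), Cambridge Univ. Press, 1997.

\bibitem{DS} C. Deninger and A.~J. Scholl, \emph{The Beilinson conjectures}, in
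$L$-functions and arithmetic (Durham, 1989), Cambridge Univ. Press, 1991.

\bibitem{DNS} N. Diamantis, M. Neururer and F. Str\"omberg, \emph{A correspondence of
modular forms and applications to values of $L$-series}, Res. Number Theory
\textbf{1} (2015).

\bibitem{Gea} M. Gealy, \emph{On the Tamagawa number conjecture for motives attached
to modular forms}, PhD thesis, California Institute of Technology.

\bibitem{RZ} M. Rogers and W. Zudilin, \emph{From $L$-series of elliptic curves to
Mahler measures}, Compos. Math. \textbf{148} (2012), 385--414.

\bibitem{Wan} W. Wang, PhD thesis, \'ENS de Lyon, 2020.

\bibitem{Zag} D. Zagier, \emph{The Mellin transform and other useful analytic
techniques}, appendix to E. Zeidler, Quantum field theory I, Springer, 2006.

\bibitem{Zud} W. Zudilin, \emph{Regulator of modular units and Mahler measures},
Math. Proc. Cambridge Philos. Soc. \textbf{156} (2014), 313--326.

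\end{thebibliography}

\end{document}
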